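# An elementary proof that the three-dimensional Swiss cheese is homogeneous in time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asselah and Schapira proved that simple random walk on $\mathbb Z^3$, conditioned to have a small range, folds uniformly in time. Their proof rests on the large deviation principle of van den Berg, Bolthausen and den Hollander, and on an extension of it to two walks. We give a short, self-contained proof that uses no large deviation principle. It iterates one exponential moment bound along the path and applies Hölder's inequality.

## 1. Introduction

Let $S$ be simple random walk on $\mathbb Z^3$, with law $\mathbb P_x$ when started at $x$, and let $\mathbb P=\mathbb P_0$. Write $R(I)=\{S_t:t\in I\}$, $R_n=R([0,n])$ and $I^c=[0,n]\setminus I$. Time intervals consist of integers.

For $r\ge1$, the *cells* are the sets $(x+[-r,r)^3)\cap\mathbb Z^3$ with $x\in2r\mathbb Z^3$. Let $\mathcal V_n(\rho,r)$ be the union of the cells $Q$ with $|R_n\cap Q|\ge\rho|Q|$. Set
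$$\mathcal E=\{|R_n|-\mathbb E|R_n|\le-\varepsilon n\},\qquad \mathbb Q_n^\varepsilon=\mathbb P(\,\cdot\mid\mathcal E).$$

**Theorem.** *There are $\beta,K_0,\varepsilon_0>0$ with $K_0\varepsilon_0\le1/4$ such that the following holds. For each $\varepsilon\in(0,\varepsilon_0)$ there is $c>0$ such that, for all large $n$ and all $1\le r\le\varepsilon^{2/3}n^{1/3}$, with $\mathbb Q_n^\varepsilon$-probability at least $1-e^{-cn^{1/3}}$,*
$$|R(I)\cap R(I^c)\cap\mathcal V_n(\beta\varepsilon,r)|\ge\frac\varepsilon4|I|\tag{1}$$
*simultaneously for all $I\subseteq[0,n]$ that are unions of at most $k:=n^{1/3}/\log^3n$ intervals and satisfy $\lfloor K_0\varepsilon n\rfloor\le|I|\le n/2$.*

### Previous work

The main theorem of Asselah and Schapira [AS, Theorem 1.1] is the case where $I$ is one interval with $|I|=\lfloor K_0\varepsilon n\rfloor$ and $r\le\varepsilon^{5/6}n^{1/3}$. It has $\varepsilon/8$ in (1) and asserts that the probability tends to one. Their proof, the only one I know, uses:

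- the large deviation principle of [BBH], adapted to the walk in [Ph], with sharp estimates of its rate function near zero;
- an extension of that principle to two walks, proved by reflecting excursions and using the upper tail theorem of [HK];
- an optimisation over the ways to share the deviation between $I$ and $I^c$;
- a concentration inequality for visits to sparse sets, based on a variance estimate for the range.

Erhard and Poisat [EP] later identified the limiting occupation profile for almost every deviation level. They build on [BBH], and their result concerns the occupation measure over the whole time interval.

### What is new

The main contribution is the proof, which needs none of the four ingredients above. The stronger statement is a by-product.

We cut the path into pieces of length $m\approx n^{2/3}\log^2n$. There are so few pieces that we can afford to lose a power of $n$ on each. We then track the *square root* of twice the accumulated self-overlap. Raising it by $U$ during one piece has exponential cost at least $(\chi-o(1))m^{-1/3}U^{4/3}$, where $\chi$ is the sharp constant (Lemma 2). This holds whatever the past and the current position, so the gaps in $I^c$ cause no difficulty.

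The cost is convex in $U$. By Hölder's inequality, it is therefore too expensive to produce the whole deviation within $I$ and $I^c$ separately. The remainder must come from $R(I)\cap R(I^c)$.

Sections 3–5 prove the theorem from a known lower bound on $\mathbb P(\mathcal E)$. Section 6 proves that bound directly, and a reader who accepts the inputs of [AS] may skip it.

Several ideas are borrowed. The use of inclusion–exclusion followed by the removal of sparse cells is from [AS]. Successive conditioning on blocks appears in [AS17]. A symmetric transfer operator for the range is used by Chen [C]. The constant $\chi$ is, up to normalisation, that of [BBH, Theorem 4]. Section 5 uses Khas'minskii's argument [Kh], as does [AS20]. Section 6 uses the usual tilted walk (see, for example, [Li]) and standard spectral arguments for reversible chains [AF].

## 2. Conventions

Let $P$ be the transition operator of $S$, and let $\kappa>0$ be the probability of never returning to the origin. Besides the Azuma–Hoeffding inequality, we use three classical facts:

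- $\mathbb E|R_n|=(\kappa+o(1))n$ [DE];
- the Gaussian bound $\mathbb P(S_t=x)\le Ct^{-3/2}e^{-|x|^2/(Ct)}$ for $t\ge1$;
- Sobolev's inequality $\|\varphi\|_6\le C\|\nabla\varphi\|_2$ for $\varphi\in H^1(\mathbb R^3)$.

Let $\chi$ be the largest constant such that
$$\tfrac16\|\nabla\varphi\|_2^2\ge\chi\,\big(\kappa\|\varphi\|_4^2\big)^{4/3}\tag{2}$$
for all $\varphi\in H^1(\mathbb R^3)$ with $\|\varphi\|_2=1$. It is positive by Sobolev's inequality and $\|\varphi\|_4\le\|\varphi\|_2^{1/4}\|\varphi\|_6^{3/4}$. By homogeneity, (2) also holds when $\|\varphi\|_2\le1$.

**Lemma 1.** *There is $C_0\ge1$ such that, for $0<\varepsilon<1/C_0$ and all large $n$,*
$$\mathbb P(\mathcal E)\ge\exp\big(-\chi(2\varepsilon+C_0\varepsilon^2)^{2/3}n^{1/3}\big).$$

The absolute constants $\beta$ and $K_0$ are chosen below, and $\varepsilon_0=\min\{1/C_0,1/(4K_0)\}$. Throughout, $\varepsilon<\varepsilon_0$ is fixed, $n$ is large, and all estimates are uniform in $I$ and $r$.

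Call an event *negligible* if its probability is at most $e^{-cn^{1/3}}\mathbb P(\mathcal E)$ for some $c=c(\varepsilon)>0$. The theorem involves at most $(n+2)^{2k}=e^{o(n^{1/3})}$ sets $I$. So it suffices to fix one such $I$ and prove that (1) holds on $\mathcal E$ outside a negligible event.

## 3. The cost of one piece

Choose an odd integer $T\sim n^{1/2}$ and a multiple $m$ of $T$ with $m\sim n^{2/3}\log^2n$. Put $\sigma_*=n^{0.49}$. Write $f(A)=\sum_{x\in A}f(x)$, and define
$$Hf(x)=\frac{\mathbb E_x f(R_T)}{\mathbb E|R_T|}.$$
The operator $H$ is convolution with a symmetric probability vector. It is therefore self-adjoint on $\ell^2$ and a contraction on every $\ell^p$.

We have $\mathbb E_x|R_T\cap A|\le\sum_{t\ge0}\min(1,C|A|t^{-3/2})\le C'|A|^{2/3}$ for nonempty $A$. Hence
$$\|H1_A\|_\infty\le n^{-1/20}\qquad\text{whenever }|A|\le m+1.\tag{3}$$

**Lemma 2.** *Fix $0<\chi'<\chi$. For all large $n$, all $x$, all $f:\mathbb Z^3\to[0,1]$ and all finite $\sigma\ge\max(\sigma_*,\|Hf\|_2)$,*
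$$\mathbb E_x\exp\Big(\chi'm^{-1/3}\big(f(R_m)/\sigma\big)^{4/3}\Big)\le n^3.$$

*Proof.* Fix $\eta\in(0,1)$ with $a:=(1-\eta)(1+2\eta)^{-4/3}\chi>\chi'$. Let $0\le\lambda\le n^{-0.6}$, so that $\lambda T\to0$. The kernel
$$K(x,x')=\mathbb E_x\big[e^{\lambda f(R_T)};\,S_T=x'\big]$$
is symmetric by path reversal. We bound its norm on $\ell^2$. As the entries are nonnegative, this norm is the supremum of $\langle u,Ku\rangle$ over real unit vectors $u$.

The kernel $K-P^T$ is symmetric with nonnegative entries. Its row sums $V(x)=\mathbb E_xe^{\lambda f(R_T)}-1$ satisfy
$$V\le(1+o(1))\,\lambda\kappa T\,Hf.$$
In particular $\|V\|_\infty=o(1)$. From $2u(x)u(x')\le u(x)^2+u(x')^2$ we get
$$\langle u,Ku\rangle-1\le\langle V,u^2\rangle-\langle u,(1-P^T)u\rangle.\tag{4}$$

Write $u=\psi+\zeta$, where $\psi$ is the part of $u$ with Fourier frequencies $|\xi|\le\eta/\sqrt T$. The Fourier integral defining $\psi$ extends it to a real function in $H^1(\mathbb R^3)$. Both $\psi$ and $\psi^2$ have frequencies in $[-\pi,\pi]^3$. By Parseval, each of $\|\psi\|_2$ and $\|\psi\|_4$ therefore has the same value on $\mathbb Z^3$ as on $\mathbb R^3$, and $\|\psi\|_2\le1$.

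The symbol of $P$ is $p(\xi)=\frac13\sum_i\cos\xi_i$. For $|\xi|\le\eta/\sqrt T$ we have $1-p(\xi)^T\ge(1-\eta)T|\xi|^2/6$. On the rest of $[-\pi,\pi]^3$ we have $1-p(\xi)^T\ge c_\eta>0$, because $T$ is odd. Hence
$$\langle u,(1-P^T)u\rangle\ge(1-\eta)\tfrac T6\|\nabla\psi\|_2^2+c_\eta\|\zeta\|_2^2.$$
Put $z=\kappa\|\psi\|_4^2$. The inequality $u^2\le(1+\eta)\psi^2+(1+\eta^{-1})\zeta^2$ and Cauchy–Schwarz give
$$\langle V,u^2\rangle\le(1+2\eta)\lambda\sigma Tz+o(1)\|\zeta\|_2^2.$$
Insert both bounds in (4), apply (2), and set $y=(1+2\eta)z$. This gives
$$\|K\|\le1+T\Phi,\qquad\Phi:=\sup_{y\ge0}\big(\lambda\sigma y-ay^{4/3}\big).$$

Since $f\ge0$, the Markov property and Cauchy–Schwarz yield
$$\mathbb E_xe^{\lambda f(R_m)}\le\sum_{x'}K^{m/T}(x,x')\le(2m+1)^{3/2}\|K\|^{m/T}\le n^2e^{m\Phi}.$$
Given $0\le y\le2/\sigma$, take $\lambda=\frac43ay^{1/3}/\sigma$. Then $\lambda\le C\sigma_*^{-4/3}\le n^{-0.6}$, and the supremum $\Phi$ is attained at $y$. By Markov's inequality,
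$$\mathbb P_x\big(f(R_m)\ge\sigma my\big)\le n^2e^{-amy^{4/3}}.$$
For $y>2/\sigma$ the left side is zero. Integrating this tail bounds the expectation in the lemma by $1+n^2\chi'/(a-\chi')\le n^3$. ∎

## 4. The overlap of $I$ with its complement

**Proposition 3.** *If $K_0>6(C_0+1)$, then on $\mathcal E$, outside a negligible event,*
$$|R(I)\cap R(I^c)|\ge\varepsilon|I|/3.$$

*Proof.* Let $M=\lfloor n/m\rfloor$. Define the *pieces* $\Gamma_s=R([(s-1)m,sm])$ for $1\le s\le M$.

**Step 1: the total size of the pieces.** Cut each piece into blocks of $T$ steps. For a given block, let $A$ be the set of sites visited by its piece up to the start of the block, and let $x$ be the position at that time. The number of sites of the block outside $A$ lies in $[0,T]$. By (3), its conditional mean given the past is
$$\mathbb E|R_T|\,\big(1-H1_A(x)\big)\ge(\kappa-o(1))T.$$
There are $(1-o(1))n/T$ blocks. By Azuma–Hoeffding,
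$$\sum_s|\Gamma_s|\ge(\kappa-\varepsilon^2)n\tag{5}$$
outside an event of probability at most $e^{-c\varepsilon^4\sqrt n}$. This event is negligible by Lemma 1.

**Step 2: iterating Lemma 2.** Colour a piece red if its time interval lies in $I$, and blue if it lies in $I^c$. At most $2k$ pieces are uncoloured, and their total size is $o(n)$. From now on $s$ ranges over coloured pieces.

Write $s'\prec s$ if $s'<s$ and the two pieces have the same colour. Define
$$A_s=\bigcup_{s'\prec s}\Gamma_{s'},\qquad X_s=\max\big\{|\Gamma_s\cap A_s|,\ \langle H1_{\Gamma_s},H1_{A_s}\rangle\big\},$$
$$\sigma_s=\Big(\sigma_*^2+2\sum_{s'\prec s}X_{s'}\Big)^{1/2},\qquad U_s=X_s/\sigma_s.$$

By (3), $\|H1_{\Gamma_s}\|_2^2\le(m+1)n^{-1/20}$. Therefore
$$\|H1_{A_s\cup\Gamma_s}\|_2^2\le\|H1_{A_s}\|_2^2+2X_s+(m+1)n^{-1/20}.$$
Since $M(m+1)n^{-1/20}\le\sigma_*^2$, summing along a colour gives $\|H1_{A_s}\|_2\le\sigma_s$ for every $s$.

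Now $X_s$ is the larger of the values $f(\Gamma_s)$ for $f=1_{A_s}$ and $f=H^21_{A_s}$. Both functions take values in $[0,1]$ and satisfy $\|Hf\|_2\le\sigma_s$. These functions and $\sigma_s$ are known at time $(s-1)m$. Applying Lemma 2 conditionally, one piece after another, gives
$$\mathbb E\exp\Big(\chi'm^{-1/3}\sum_sU_s^{4/3}\Big)\le(2n^3)^M=e^{o(n^{1/3})}.$$

Put $\gamma=2\varepsilon+2C_0\varepsilon^2$, and choose $\chi'<\chi$ with $\chi'\gamma^{2/3}>\chi(2\varepsilon+C_0\varepsilon^2)^{2/3}$. By Markov's inequality and Lemma 1, outside a negligible event,
$$\sum_sU_s^{4/3}\le\gamma^{2/3}(mn)^{1/3}.\tag{6}$$

**Step 3: Hölder's inequality.** Assume (5) and (6). Let $Z_1$ and $Z_2$ be the sums of $U_s$ over the red and the blue pieces. Since $|I|\le n/2$, each colour has at most $(n-|I|)/m$ pieces. Hence
$$(Z_1^2+Z_2^2)^{2/3}\le Z_1^{4/3}+Z_2^{4/3}\le\Big(\frac{n-|I|}m\Big)^{1/3}\sum_sU_s^{4/3}.$$
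With (6), this gives
$$Z_1^2+Z_2^2\le\gamma\sqrt{n(n-|I|)}\le\gamma\big(n-|I|/2\big).$$

The inequality $\sqrt{\sigma_s^2+2X_s}\le\sigma_s+U_s$ telescopes along each colour. Since $\sigma_*=o(\sqrt n)$, we obtain
$$\sum_sX_s\le\tfrac12\sum_{i=1}^2(\sigma_*+Z_i)^2\le\varepsilon n-\tfrac\varepsilon2|I|+C_0\varepsilon^2n+o(n).$$

We also have $|R(I)|+|R(I^c)|\ge\sum_s(|\Gamma_s|-X_s)$, while $|R_n|\le(\kappa-\varepsilon)n+o(n)$ on $\mathcal E$. Using (5),
$$|R(I)\cap R(I^c)|=|R(I)|+|R(I^c)|-|R_n|\ge\tfrac\varepsilon2|I|-(C_0+1)\varepsilon^2n-o(n).$$
This is at least $\varepsilon|I|/3$, because $|I|\ge\lfloor K_0\varepsilon n\rfloor$. ∎

## 5. Removing the sparse cells

Put $\rho=\beta\varepsilon$, with $\beta\le1$ to be chosen. Call $\Lambda$ *sparse* if $|\Lambda\cap Q|\le\rho|Q|$ for every cell $Q$. For such $\Lambda$, summing the Gaussian bound over cells gives $\mathbb P_x(S_t\in\Lambda)\le C\rho$ for all $t\ge r^2$.

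Let $\tau=\lceil r^2/\rho\rceil$ and $\ell=\#\{0\le t<\tau:S_t\in\Lambda\}$. Then $\sup_x\mathbb E_x\ell\le C_1r^2$ for an absolute constant $C_1\ge1$. The Markov property gives $\mathbb E_x\binom\ell j\le(C_1r^2)^j$. So for $\lambda=1/(4C_1r^2)$,
$$\mathbb E_xe^{\lambda\ell}=\sum_{j\ge0}(e^\lambda-1)^j\,\mathbb E_x\binom\ell j\le2.\tag{7}$$

Let $G^+$ be the number of sites outside $\mathcal V_n(\rho,r)$ that are visited at a time in $I$ and at an earlier time in $I^c$. Define $G^-$ in the same way, with "later" in place of "earlier". Then
$$\big|\big(R(I)\cap R(I^c)\big)\setminus\mathcal V_n(\rho,r)\big|\le G^++G^-.$$

Cut $I$ into at most $k+|I|/\tau$ intervals of at most $\tau$ times each. If such an interval starts at $t$, the set $\Lambda_t=R_t\setminus\mathcal V_t(\rho,r)$ is sparse and known at time $t$. Every site counted by $G^+$ is visited during one of these intervals and belongs to the corresponding $\Lambda_t$. Applying (7) to the intervals in order gives, for every starting point $x$,
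$$\mathbb E_xe^{\lambda G^+}\le2^{k+\rho|I|/r^2}.$$

Take $\beta=1/(192C_1)$. Since $r^2\le\varepsilon^{4/3}n^{2/3}$,
$$\mathbb P_x\big(G^+\ge\varepsilon|I|/24\big)\le2^ke^{-\beta\varepsilon|I|/r^2}\le\exp\big(-(\beta K_0\varepsilon^{2/3}-o(1))n^{1/3}\big).$$
Time reversal turns $G^-$ for $I$ into $G^+$ for $n-I$. Summing over the at most $(2n+1)^3$ values of $S_n$ gives the same final bound for $G^-$.

Lemma 1 gives $\mathbb P(\mathcal E)\ge\exp(-3\chi\varepsilon^{2/3}n^{1/3})$. Choose
$$K_0>\max\{6(C_0+1),\,3\chi/\beta\}.$$
Then $G^++G^-\le\varepsilon|I|/12$ outside a negligible event. Subtracting this from Proposition 3 gives (1). This proves the theorem, given Lemma 1. ∎

## 6. Proof of Lemma 1

**Claim.** *If $\varphi\in H^1(\mathbb R^3)$, $\|\varphi\|_2=1$ and $b>\int(1-e^{-\kappa\varphi^2})$, then*
$$\liminf_{n\to\infty}n^{-1/3}\log\mathbb P(|R_n|\le bn)\ge-\tfrac16\|\nabla\varphi\|_2^2.$$

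*The claim implies the lemma.* Both sides of (2) scale alike under $\varphi\mapsto s^{3/2}\varphi(s\,\cdot)$. So for any $z>0$ and $\varepsilon\in(0,1)$ there is $\varphi$ with
$$\|\varphi\|_2=1,\qquad\kappa\|\varphi\|_4^2=z,\qquad\tfrac16\|\nabla\varphi\|_2^2\le(1+\varepsilon)\chi z^{4/3}.$$
By Sobolev's inequality and $1-e^{-v}\le v-v^2/2+v^3/6$,
$$\int(1-e^{-\kappa\varphi^2})\le\kappa-z^2/2+C_2z^4$$
for an absolute constant $C_2$. Take $C_3=18C_2+1$, $\varepsilon<1/C_3$ and $z^2=2\varepsilon+C_3\varepsilon^2$. The right side is then less than $\kappa-\varepsilon$.

The claim therefore applies with some $b<\kappa-\varepsilon$, and $\{|R_n|\le bn\}\subseteq\mathcal E$ for large $n$. Since $(1+\varepsilon)^{3/2}z^2\le z^2+6\varepsilon^2$, the lemma follows with $C_0=C_3+7$.

*Proof of the claim.* By replacing $\varphi$ with $|\varphi|$ and approximating in $H^1$, we may assume that $\varphi=\varphi_0+\delta h$. Here $\delta>0$, $D=(-L,L)^3$ with $L$ an integer, and
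$$0\le\varphi_0\in C_c^\infty(D),\qquad h(v)=1_D(v)\prod_{i=1}^3\cos\frac{\pi v_i}{2L}.$$

Set $N=\lceil n^{1/3}\rceil$, $B=ND\cap\mathbb Z^3$, $w=\varphi(\cdot/N)$ and $h_N=h(\cdot/N)$. Let $\widehat{\mathbb P}$ be the law of the stationary reversible chain on $B$ with
$$\widehat P(x,y)=\frac{P(x,y)w(y)}{Pw(x)},\qquad\pi(x)=\frac{w(x)\,Pw(x)}{\langle w,Pw\rangle}.$$
We have $\langle w,Pw\rangle\sim n$, and the Dirichlet form of the chain is
$$\langle f,(1-\widehat P)f\rangle_\pi=\frac1{2\langle w,Pw\rangle}\sum_{x,y}w(x)P(x,y)w(y)\big(f(x)-f(y)\big)^2.\tag{8}$$

**The chain has a small range.** Let $g(y)$ be the probability that $S$, started at $y$, hits $0$ before leaving a fixed ball centred at $0$. Then $\kappa':=\langle g,(1-P)g\rangle=1-Pg(0)$ tends to $\kappa$ as the ball grows. Choose the ball so that $b':=\int(1-e^{-\kappa'\varphi^2})<b$.

For $x\in B$ put $f=1-g(\cdot-x)$, so that $0\le f\le1$ and $f(x)=0$. By (8) and the uniform continuity of $\varphi$, uniformly in $x$,
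$$\|f\|_\pi^2=1-O(1/n),\qquad n\langle f,(1-\widehat P)f\rangle_\pi=\kappa'\varphi(x/N)^2+o(1).$$
Let $\widehat P_{(x)}$ be the self-adjoint kernel of the chain killed at $x$, and let $j\in\{n,n+1\}$ be even. Jensen's inequality for the spectral measure of $f$ gives
$$\widehat{\mathbb P}(x\notin R_n)\ge\langle f,\widehat P_{(x)}^{\,j}f\rangle_\pi\ge\|f\|_\pi^2\left(\frac{\langle f,\widehat Pf\rangle_\pi}{\|f\|_\pi^2}\right)^j=e^{-\kappa'\varphi(x/N)^2}+o(1).$$
Summing over the $O(n)$ sites of $B$ gives $\widehat{\mathbb E}|R_n|\le(b'+o(1))n$. Hence
$$\widehat{\mathbb P}(|R_n|\le bn)\ge1-b'/b-o(1).\tag{9}$$

**The cost of the chain.** Put $W=\log(w/Pw)$ on $B$. On paths in $B$, the density of $\widehat{\mathbb P}$ with respect to simple random walk started from $\pi$ is
$$\frac{w(S_n)}{w(S_0)}\,e^{Y}\le CN^3e^{Y},\qquad Y=\sum_{t<n}W(S_t).\tag{10}$$
Using $\log v\le v-1$ and Riemann sums,
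$$\widehat{\mathbb E}Y\le n\frac{\langle w,(1-P)w\rangle}{\langle w,Pw\rangle}=\big(\tfrac16\|\nabla\varphi\|_2^2+o(1)\big)N.$$

It remains to bound the variance of $Y$. On $B$ we have $Ph_N=\cos\big(\frac{\pi}{2LN}\big)h_N$. Also $\varphi_0$ is smooth, and $\varphi$ is bounded away from zero near its support. Together these give $W=O(N^{-2})$.

Simple random walk killed outside $B$ has eigenvalues $\frac13\sum_i\cos\frac{\pi j_i}{2LN}$ with $1\le j_i<2LN$, and top eigenfunction $h_N$. So the chain built from $h_N$ in place of $w$ has a gap of order $N^{-2}$ between its two largest eigenvalues. The ratio $w/h_N$ is bounded above and below on $B$, so the two chains have comparable Dirichlet forms and stationary measures. The gap of $\widehat P$ is therefore at least $cN^{-2}$. By the spectral theorem,
$$\widehat{\operatorname{Var}}\,Y\le\frac{2n\|W\|_\infty^2}{\text{gap}}=O(N).$$

By Chebyshev's inequality and (9), the event $\{|R_n|\le bn,\ Y\le\widehat{\mathbb E}Y+N^{2/3}\}$ has $\widehat{\mathbb P}$-probability bounded away from zero. For simple random walk the law of $|R_n|$ does not depend on the starting point, so (10) proves the claim. ∎

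## 7. A consequence for shorter windows

Asselah and Schapira expect a result like theirs for windows of length $n^\alpha$ with $2/3<\alpha<1$. The theorem gives this for most such windows, though not for all of them.

Partition $[0,n]$ into intervals of $\lfloor n^\alpha\rfloor$ times, the last possibly shorter. On the event of the theorem, the intervals violating (1) have total length less than $K_0\varepsilon n$. Otherwise, take a minimal family of violating intervals $J$ with total length at least $K_0\varepsilon n$. Its union $I$ is allowed in the theorem. But $R(I)\cap R(I^c)\subseteq\bigcup_J\big(R(J)\cap R(J^c)\big)$, so $I$ would violate (1).
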